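\documentclass[aps,prl,preprint,amsmath,amssymb,amsfonts,a4paper]{revtex4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Topological Criterion for the Phase Transition in Models of DNA Denaturation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grinza and Mossa found that the level hypersurfaces of the Peyrard--Bishop potential acquire Euler characteristic one at high energy. We prove that this property, holding on an interval of energies per site, is necessary and sufficient for thermal denaturation in a large class of single-well models, on the chain and on the square lattice, random base sequences included. Topological criteria are also proved for displacements with any number of components.
\end{abstract}

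\maketitle

A phase transition is normally recognized only after the free energy has been computed and found to be singular. One would like to decide from the potential energy $V$ alone whether a transition occurs. The topological hypothesis \cite{CCCP,CPC} proposes that the answer lies in the topology of the level hypersurfaces $\Sigma_v=\{V=v\}$. For confining potentials, a necessity theorem \cite{FP} was contradicted by the lattice $\phi^4$ model \cite{KM} and later reformulated \cite{GFPP}. Sufficiency is a separate problem, because most topology changes produce no transition \cite{KRMP}.

For nonconfining potentials the evidence has pointed both ways. Grinza and Mossa \cite{GM} showed that in the Peyrard--Bishop model of DNA \cite{PB} the hypersurfaces open up at a critical level, above which $\chi(\Sigma_v)=1$, and they attributed denaturation to this change. Kastner \cite{K04} then compared two solid-on-solid chains \cite{Burk} whose hypersurfaces both open up, although only one chain has a transition. He noted that the two changes are not identical, judged the difference insignificant, and argued that a purely topological criterion is unattainable. Angelani, Ruocco, and Zamponi \cite{ARZ} found the same contrast between the Peyrard--Bishop model and its symmetrized version. They also showed that the transition energy exceeds the topological one, and they proposed a weaker hypothesis that involves the Gibbs measure.

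In this Letter we prove that a purely topological criterion does exist for single-well potentials with short-range tails, and that it is the signal found in Ref.~\cite{GM}. A scalar model on the chain or on the square lattice denatures \emph{if and only if} $\chi(\Sigma_{Nv})=1$ for an interval of energies per site $v$. For a homogeneous chain the free energy is otherwise analytic at every temperature. No continuum approximation is made. We first define the models, then classify their hypersurfaces and state the theorem. The proofs for the chain and for the square lattice follow. Finally we locate the transition, show that the restrictions on dimension and tails are sharp, and compare with earlier work.

\section{The model}

Take a periodic lattice of $N=L^d$ sites, with $L\ge4$ even, and displacements $y_i\in\R^n$. The potential energy is
\begin{equation}\label{model}
V(y)=\sum_{\langle ij\rangle}W(y_i-y_j)+\sum_iU_{s_i}(y_i)\,.
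\end{equation}
The kinetic energy only adds an analytic term to the free energy and is omitted. The base types $s_i$ are drawn independently from a finite set, with probabilities $p_s>0$. The model is \emph{homogeneous} if there is only one type, and we assume this when $n\ge2$. We consider two settings, each with its own tail function $\tau$:
\begin{itemize}
\item \emph{Chain}: $d=1$, $W$ is a finite convex function that depends only on $|y|$, $W(0)=0$, $W>0$ elsewhere, and $\tau(r)=(1+r)^{-2}$.
\item \emph{Square lattice}: $d=2$, $W(y)=K|y|^2/2$ with $K>0$, and $\tau(r)=e^{-ar}$ for some $a>0$.
\end{itemize}
The on-site potentials satisfy two hypotheses.

(H1) \emph{Single well.} Each $U_s$ is continuous, $U_s(0)=0$, and $U_s(y)\le Ce^{b|y|}$ for some $C,b>0$. For each $\theta\in\Sp^{n-1}$ the function $r\mapsto U_s(r\theta)$ is strictly increasing on $r\ge0$. Its limit $D_s(\theta)\in(0,\infty]$ is continuous in $\theta$, which is automatic for $n=1$.

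Define the mean plateau and its minimum by
\[
D(\theta)=\sum_sp_sD_s(\theta)\,,\qquad D_*=\min_\theta D(\theta)=D(\theta_*)\,.
\]

(H2) \emph{Short tail.} If $D_*<\infty$, then $U_s(r\theta)\ge D_s(\theta_*)-C\tau(r)$ for all $r\ge0$. This is required only for $\theta=\theta_*$ if $n=1$, and for all $\theta$ if $n\ge2$.

The Morse potentials $D_s(e^{-a_sy}-1)^2$ of the Peyrard--Bishop model satisfy both hypotheses, with $D(-1)=\infty$.

Set $k_B=1$ and $\beta=1/T$. The partition function may diverge, so we add a weak confinement and remove it after the thermodynamic limit:
\begin{equation}\label{free}
Z_{N,\varepsilon}=\int e^{-\beta V(y)-\frac\varepsilon2\sum_i|y_i|^2}dy\,,\qquad
-\beta f(T)=\lim_{\varepsilon\downarrow0}\limsup_{N\to\infty}\frac1N\,\E\ln Z_{N,\varepsilon}\,.
\end{equation}
Here $\E$ averages over the sequence, and the outer limit exists by monotonicity. Let $f_0$ be the free energy for $U_s=0$, which is analytic in $T$. Fully separated strands have free energy $D_*+f_0$, so the binding free energy is
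\[
F(T)=\beta\,[D_*+f_0(T)-f(T)]\,.
\]
We shall see that $F\ge0$. As usual, the system is \emph{bound} if $F>0$ and \emph{denatured} if $F=0$. A confining system, $D_*=\infty$, is bound at every temperature.

\section{Topology of configuration space}

Put $M=nN$ and, for $v>0$, define the set of escape directions
\[
\cA_v=\Big\{\theta\in\Sp^{n-1}:\ \sum_iD_{s_i}(\theta)\le v\Big\}\,.
\]
We regard this closed set as a subset of $\Sp^{M-1}$ through $\theta\mapsto(\theta,\dots,\theta)/\sqrt N$.

\medskip\noindent\textbf{Lemma 1.} \emph{Under (H1), in any dimension $d$, $\Sigma_v$ is homeomorphic to $\Sp^{M-1}\setminus\cA_v$.}\medskip

The proof follows rays from the origin, as in Refs.~\cite{GM,K04}. For $\omega\in\Sp^{M-1}$, the function $r\mapsto V(r\omega)$ increases strictly and continuously from zero. If two components $\omega_i$ differ, then two neighboring ones differ, and the coupling drives $V(r\omega)$ to infinity. If $\omega=(\theta,\dots,\theta)/\sqrt N$, the limit is $\sum_iD_{s_i}(\theta)$, and it is not attained. Hence the ray misses $\Sigma_v$ when $\omega\in\cA_v$, and otherwise meets it at a single radius $r(\omega)$. If $r_-<r(\omega)<r_+$, the inequalities $V(r_-\omega)<v<V(r_+\omega)$ persist for nearby $\omega$. So $r(\omega)$ is continuous, and $\omega\mapsto r(\omega)\omega$ is the required homeomorphism. \hfill$\square$

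Three cases can occur, and the Betti numbers $b_j$ of $\Sigma_v$ distinguish them.
\begin{enumerate}
\item If $\cA_v$ is empty, $\Sigma_v$ is a sphere and $b_{M-1}=1$.
\item If $\cA_v=\Sp^{n-1}$, $\Sigma_v$ is the cylinder $\Sp^{M-n-1}\times\R^n$ and $b_{M-n-1}=1$.
\item Otherwise $b_{M-1}=b_{M-n-1}=0$, and we call $\Sigma_v$ \emph{partly open}.
\end{enumerate}
In the third case $b_{M-1}=0$ because $\Sigma_v$ is a proper open subset of a sphere. By Alexander duality, $b_{M-n-1}$ is the rank of the reduced \v{C}ech cohomology of $\cA_v$ in degree $n-1$, which vanishes for a proper compact subset of $\Sp^{n-1}$. For $n=1$ the three cases are $\Sp^{N-1}$, $\Sp^{N-2}\times\R$, and $\R^{N-1}$. Thus \emph{for scalar displacements, $\Sigma_v$ is partly open exactly when $\chi(\Sigma_v)=1$}.

We can now state our result.

\medskip\noindent\textbf{Theorem.} \emph{Assume (H1) and (H2). For the chain with $n\le2$, and for the square lattice with any $n$, the following are equivalent.}
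\begin{enumerate}
\item[(i)] \emph{For every $v$ in some open interval, $\Sigma_{Nv}$ is partly open with probability tending to one as $N\to\infty$.}
\item[(ii)] \emph{The system is denatured at some temperature.}
\item[(iii)] \emph{The system is bound at all low temperatures and denatured at all high temperatures.}
\end{enumerate}
\emph{These conditions imply}
\begin{enumerate}
\item[(iv)] \emph{$f$ is not analytic on $(0,\infty)$,}
\end{enumerate}
\emph{and for a homogeneous chain they are equivalent to (iv). For the chain with $n\ge3$, the same holds with (i) replaced by the condition that some $\Sigma_v$ is noncompact.}\medskip

By the law of large numbers, $N^{-1}\sum_iD_{s_i}(\theta)\to D(\theta)$. If $D$ is not constant, (i) therefore holds on the interval $D_*<v<\max D$. If $D$ is constant, then for each $v\ne D_*$ the set $\cA_{Nv}$ is empty or full with probability tending to one. So (i) says precisely that $D$ is not constant. The condition for $n\ge3$ says that $D_*<\infty$. Clearly (iii) implies (ii), and it implies (iv) because an analytic $F$ that vanishes on a half-line vanishes identically. It remains to prove four statements, the first three for $D_*<\infty$:
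\begin{enumerate}
\item[(a)] $F\ge0$ at every $T$, and $F>0$ at low $T$.
\item[(b)] If $D$ is constant, and $n\le2$ in the case of the chain, then $F>0$ at every $T$.
\item[(c)] In all the other cases, $F\le0$ at high $T$.
\item[(d)] For a homogeneous chain, $f$ is analytic wherever the system is bound.
\end{enumerate}

\section{Reduction to a homogeneous system}

Let $D_*<\infty$ and put
\[
u_s=U_s-D_s(\theta_*)\,,\qquad \bar u=\sum_sp_su_s\,,\qquad G=\sum_sp_se^{-\beta u_s}\,.
\]
By (H1),
\begin{equation}\label{ubar}
\bar u(0)=-D_*<0\,,\qquad \bar u(r\theta)<D(\theta)-D_*\,.
\end{equation}
For a bounded continuous weight $g>0$ define
\begin{equation}\label{Fg}
F[g]=\beta f_0+\lim_{\varepsilon\downarrow0}\limsup_{N\to\infty}\frac1N\ln\int e^{-\beta\sum_{\langle ij\rangle}W(y_i-y_j)}\prod_ig(y_i)\,e^{-\varepsilon|y_i|^2/2}dy_i\,.
\end{equation}
The function $\ln Z_{N,\varepsilon}$ is convex in the on-site potentials, and $\E\ln Z\le\ln\E Z$. These two uses of Jensen's inequality give
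\begin{equation}\label{sandwich}
F[e^{-\beta\bar u}]\le F\le F[G]\,.
\end{equation}

A partly open hypersurface forces a whole cone of displacements to be repulsive. Indeed, if $D$ is not constant, then $\bar u(r_1\theta')>0$ for some $\theta'$ and $r_1$. By continuity, $\bar u(r_1\theta)\ge2c>0$ on a closed cap $\Theta$ around $\theta'$ (for $n=1$, $\Theta=\{-\theta_*\}$). Hence $G(r_1\theta)\le1-c\beta$ on $\Theta$ for small $\beta$. Since $G$ decreases along rays, the same bound holds on the cone $\Gamma=\{r\theta:r\ge r_1,\ \theta\in\Theta\}$. Outside $\Gamma$ we have $u_s(y)\ge-C\tau(|y|)$. This follows from (H2), together with $U_s\ge0$ on the bounded segment that (H2) does not cover when $n=1$. Therefore, for small $\beta$,
\begin{equation}\label{cone}
G(y)\le1+C\beta\,\tau(|y|)-c\beta\,\mathbf 1_\Gamma(y)\,,
\end{equation}
with $C$ and $c$ independent of $\beta$. For $n\ge2$ and constant $D$, Eq.~(\ref{cone}) holds with $\Gamma$ empty.

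\section{Thermodynamics of the chain}

Let $P$ be convolution with the probability density $j\propto e^{-\beta W}$, and let $\cE(\varphi)=\langle\varphi,(1-P)\varphi\rangle$ on real $L^2(\R^n)$. Since $W$ grows at least linearly, $j$ has finite variance, so
\begin{equation}\label{upperE}
\cE(\varphi)\le C_\beta\|\nabla\varphi\|^2\,.
\end{equation}
The integral in Eq.~(\ref{Fg}) equals $(\int e^{-\beta W})^N\,\mathrm{Tr}\,(g_\varepsilon^{1/2}Pg_\varepsilon^{1/2})^N$, where $g_\varepsilon=ge^{-\varepsilon|y|^2/2}$. The operator in the trace is self-adjoint and Hilbert--Schmidt, and its kernel is positive and increases as $\varepsilon\downarrow0$. It follows that $f_0=-T\ln\int e^{-\beta W}$ and
\begin{equation}\label{norm}
e^{F[g]}=\|g^{1/2}Pg^{1/2}\|=\sup_\varphi\frac{\|\varphi\|^2-\cE(\varphi)}{\int\varphi^2/g}\,.
\end{equation}
In particular, $F[g]>0$ if and only if some $\varphi$ satisfies
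\begin{equation}\label{bound}
\cE(\varphi)<\int(1-1/g)\,\varphi^2\,.
\end{equation}

\emph{Proof of (a).} Take $g=e^{-\beta\bar u}$. By Eq.~(\ref{upperE}), a wide smooth bump $\varphi$ of unit norm has arbitrarily small $\cE(\varphi)$. Translate it to infinity along $\theta_*$. By Eq.~(\ref{ubar}) and the continuity of $D$, $\limsup\int\varphi^2/g\le1$. Hence $F\ge0$. Next let $\varphi$ be the indicator of a ball on which $\bar u\le-D_*/2$. As $T\to0$, $j$ concentrates at the origin, so $\cE(\varphi)\to0$, while $1/g\to0$ on the ball. Then Eq.~(\ref{bound}) holds.

\emph{Proof of (b).} Now $\bar u<0$ everywhere, so $g=e^{-\beta\bar u}>1$. For $n\le2$ there are compactly supported functions equal to one on the unit ball with arbitrarily small $\|\nabla\varphi\|$. (Use a linear cutoff for $n=1$ and a logarithmic one for $n=2$.) By Eq.~(\ref{upperE}), such a function satisfies Eq.~(\ref{bound}).

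For (c) we need an inequality of Hardy type.

\medskip\noindent\textbf{Lemma 2.} \emph{For every $\eta>0$ there is $C_\eta$ such that, for all $\psi\in H^1(\R^n)$,}
\[
\int\frac{\psi^2}{(1+|y|)^2}\le C_\eta\|\nabla\psi\|^2+\eta\int_\Gamma\psi^2\,.
\]
\emph{For $n\ge3$ this also holds with $\Gamma$ empty.}\medskip

For $n\ge3$ this is Hardy's inequality, so let $n\le2$. Let $B_R$ be the ball of radius $R$ about the origin. For $R'>\max(R,r_1)$, let $\psi_S$ be the mean of $\psi$ over $S=\Gamma\cap B_{R'}$. The Poincar\'e inequality bounds $\int_{B_{R'}}(\psi-\psi_S)^2$ by $C_{R'}\|\nabla\psi\|^2$. Hence
\begin{equation}\label{inner}
\int_{B_R}\psi^2\le2C_{R'}\|\nabla\psi\|^2+\frac{2|B_R|}{|S|}\int_\Gamma\psi^2\,,
\end{equation}
and the last coefficient tends to zero as $R'\to\infty$.

For $n=1$, Hardy's inequality on the two half-lines gives
\[
\int_{|y|>1}\frac{\psi^2}{y^2}\le8\|\psi'\|^2+2\psi(1)^2+2\psi(-1)^2\le C\|\psi'\|^2+C\int_{B_1}\psi^2\,,
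\]
and Eq.~(\ref{inner}) completes the proof. For $n=2$, the Poincar\'e inequality on the circle gives
\[
\int\psi(r\theta)^2d\theta\le Cr^2\int|\nabla\psi(r\theta)|^2d\theta+C\int_\Theta\psi(r\theta)^2d\theta\,.
\]
Divide by $r$ and integrate over $r>R\ge r_1$. This bounds $\int_{|y|>R}\psi^2/|y|^2$ by $C\|\nabla\psi\|^2+CR^{-2}\int_\Gamma\psi^2$. Choose $R$ large, and then $R'$ large in Eq.~(\ref{inner}). \hfill$\square$

\emph{Proof of (c).} We first bound $\cE$ from below, uniformly in $\beta\le1$. Being radially decreasing, $j$ is a mixture of uniform densities on balls $B_r$. Also $j(0)\le1/\int e^{-W}$. Balls of radius below $r_0$ carry weight at most $|B_{r_0}|\,j(0)$, which is below $1/2$ for a small fixed $r_0$. The characteristic function $\hat\jmath_r$ of the uniform density on $B_r$ obeys $1-\hat\jmath_r(k)\ge c\min(1,r^2|k|^2)$. Consequently $1-\hat\jmath(k)\ge c_0\min(1,|k|^2)$, with $c_0$ independent of $\beta\le1$.

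Split $\varphi=\varphi_1+\varphi_2$ into its Fourier parts with $|k|\le1$ and $|k|>1$. Then $\cE(\varphi)\ge c_0(\|\nabla\varphi_1\|^2+\|\varphi_2\|^2)$. Lemma 2, applied to $\varphi_1$, yields
\[
\int\tau\varphi^2\le2C_\eta\|\nabla\varphi_1\|^2+(2+4\eta)\|\varphi_2\|^2+4\eta\int_\Gamma\varphi^2\le C'_\eta\,\cE(\varphi)+4\eta\int_\Gamma\varphi^2\,.
\]
Take $\eta=c/(4C)$, with the constants of Eq.~(\ref{cone}). For small $\beta$ and every $\varphi$,
\[
\int(1-1/G)\varphi^2\le\int(G-1)\varphi^2\le\beta CC'_\eta\,\cE(\varphi)\le\cE(\varphi)\,.
\]
So Eq.~(\ref{bound}) never holds for $g=G$, and $F\le F[G]\le0$.

\emph{Proof of (d).} Here $D_*=\infty$ is allowed. As in Eq.~(\ref{norm}), $e^{-\beta f}$ is the norm of $\mathcal T_\beta=e^{-\beta U/2}Q\,e^{-\beta U/2}$, where $Q$ is convolution with $e^{-\beta W}$. By Young's inequality, $\mathcal T_\beta$ is a holomorphic family of bounded operators for $\mathrm{Re}\,\beta>0$.

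Let $\beta$ be real. By (H1) and Dini's theorem, $\liminf_{|y|\to\infty}U\ge D_*$. So $e^{-\beta U/2}$ is the sum of a function bounded by $e^{-\beta D_*/2}$ and a function vanishing at infinity. The product of the latter with $Q$ is compact. Hence the essential spectral radius of $\mathcal T_\beta$ is at most $e^{-\beta(D_*+f_0)}$. In the bound phase the norm is strictly larger, so it is an isolated eigenvalue. It is simple because the kernel is positive, and it is therefore analytic in $\beta$ by regular perturbation theory \cite{RS}. This proves the Theorem for the chain.

\section{Thermodynamics of the square lattice}

Let $\Delta\ge0$ be the lattice Laplacian. Its eigenvalues are $\lambda_q=\sum_\nu2(1-\cos q_\nu)\le|q|^2$, with $q\in(-\pi,\pi]^d$.

The lower bounds come from a Gaussian trial measure, and we write them for harmonic coupling in any dimension. Give the field mean $Y\theta_*$, and give each component covariance $T(K\Delta+m)^{-1}$, with $m>0$. The mean coupling energy is then at most $nNT/2$. The Gibbs variational inequality, followed by the limits in Eq.~(\ref{Fg}), gives
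\begin{equation}\label{trial}
F\ge-\frac n2\int\frac{d^dq}{(2\pi)^d}\ln\Big(1+\frac m{K\lambda_q}\Big)-\beta\big\langle\bar u(Y\theta_*+\sigma_m\xi)\big\rangle
\ge-C\sqrt m-\beta\big\langle\bar u(Y\theta_*+\sigma_m\xi)\big\rangle\,.
\end{equation}
Here $\xi$ is a standard Gaussian vector in $\R^n$, and $\sigma_m^2=T\int(K\lambda_q+m)^{-1}d^dq/(2\pi)^d$. The second inequality uses $\lambda_q\ge4q_1^2/\pi^2$. For $d=2$, $\sigma_m^2$ is of order $T\ln(1/m)$ as $m\to0$.

\emph{Proof of (a).} Fix $m$ and a small $\eta>0$, and let $Y\to\infty$. The event $|\sigma_m\xi|>\eta Y$ gives a vanishing contribution to the average, because $\bar u$ grows at most exponentially. On its complement, $\bar u$ is bounded above by a quantity that tends to zero with $\eta$, by Eq.~(\ref{ubar}) and the continuity of $D$. Thus $F\ge-C\sqrt m$ for every $m$, and $F\ge0$. Next take $Y=0$ and $m=1$. As $T\to0$ the average tends to $-D_*$, so $F>0$ at low temperature.

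\emph{Proof of (b).} Now $\bar u<0$ everywhere. With $Y=0$ and $\sigma_m\ge1$, the unit ball alone gives $-\langle\bar u(\sigma_m\xi)\rangle\ge c\,\sigma_m^{-n}$. This exceeds any multiple of $\sqrt m$ as $m\to0$, so $F>0$.

For (c) we integrate out the field one length scale at a time. This bounds the partition function by that of a branching random walk. Let $H$ be convolution with the standard Gaussian density on $\R^n$, and define
\begin{equation}\label{rec}
\sigma^2=\frac T{120K}\,,\qquad G_0(z)=G(\sigma z)\,,\qquad G_{k+1}=(HG_k)^4\,.
\end{equation}

\medskip\noindent\textbf{Lemma 3.} \emph{For every $J\ge0$, $F[G]\le4^{-J-1}\ln\sup G_{J+1}$.}\medskip

We use the Gaussian H\"older inequality of Chen, Dafnis, and Paouris \cite{CDP}, in the following form. Let $X_1,\dots,X_N$ be jointly Gaussian vectors in $\R^n$, each of them standard, whose joint covariance matrix is at most $p$ times the identity. Then, for all measurable $g_i\ge0$,
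\begin{equation}\label{holder}
\Big\langle\prod_ig_i(X_i)\Big\rangle\le\prod_i\big\langle g_i(X_i)^p\big\rangle^{1/p}\,.
\end{equation}

Up to the normalization that produces $f_0$, the integral in Eq.~(\ref{Fg}) is $\langle\prod_iG(y_i)\rangle$ in a centered Gaussian measure. Each component of the field has covariance $\cC=T(K\Delta+\varepsilon T)^{-1}$. Assume $\varepsilon T\le4^{-J}K$. For $0\le k\le J$, let $Q_k$ be the set of lattice wave vectors with $|q_1|,|q_2|\le2\pi2^{-k}$, and let $\Pi_k$ project onto these modes. Each coordinate takes at least $2^{-k}L$ values, so $|Q_k|\ge4^{-k}N$. The covariance
\[
\cC_k=\frac N{|Q_k|}\,\Pi_k
\]
therefore has unit diagonal and satisfies $\cC_k\le4^k\Pi_k$.

Given $q$, let $k\le J$ be the largest index with $q\in Q_k$. The eigenvalue of $\sum_{l=0}^J\cC_l$ at $q$ is at most $\frac43\,4^k$. On the other hand, $K\lambda_q+\varepsilon T\le(8\pi^2+1)4^{-k}K<80\cdot4^{-k}K$. Hence $\sigma^2\sum_l\cC_l\le\cC$. We may thus write $y=\sigma(X^0+\dots+X^J+X')$ with independent centered Gaussian fields, where each component of $X^k$ has covariance $\cC_k$.

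Apply Eq.~(\ref{holder}) to $X^k$ with $p=4^k$. For any fixed $z_1,\dots,z_N$,
\[
\Big\langle\prod_iG_k(z_i+X^k_i)^{4^{-k}}\Big\rangle\le\prod_i(HG_k)(z_i)^{4^{-k}}=\prod_iG_{k+1}(z_i)^{4^{-k-1}}\,.
\]
Integrating $X^0,\dots,X^J$ in this order gives $\langle\prod_iG(y_i)\rangle\le(\sup G_{J+1})^{4^{-J-1}N}$, which proves the lemma. \hfill$\square$

The recursion (\ref{rec}) multiplies a small attraction by four at each step. The next lemma shows that a weak repulsion is enough to stop this growth.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $0\le G_0\le1+w^+-w^-$, with bounded $w^\pm\ge0$ and $0<\delta=\int w^-\le1/30$. Suppose that}
\begin{equation}\label{small}
\int w^+(\zeta)\,e^{3|\zeta-\zeta'|}\,d\zeta\le\delta/4
\end{equation}
\emph{for every $\zeta'$ in the support of $w^-$. Then $G_k\le2$ for all $k\ge1$.}\medskip

We pair each attractive point with each repulsive one, and absorb both at a moving barrier. Linearizing in front of such a barrier is a standard device for Fisher--KPP fronts \cite{HNRR}. For $\zeta\ne\zeta'$ put
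\[
\ell=|\zeta-\zeta'|\,,\qquad x(t,z)=\frac{(\zeta-\zeta')\cdot(z-\zeta')}\ell+1-2t\,.
\]
Start a standard Brownian motion from $z_0\in\{\zeta,\zeta'\}$, and kill it when $x=0$. Its initial distance from the barrier is $x_0=1+\ell$ for $\zeta$, and $x_0=1$ for $\zeta'$. The method of images gives its density on $x>0$:
\begin{equation}\label{killed}
\rho_t(z|z_0)=e^{-2(x-x_0)-2t}\,[\gamma_t(x-x_0)-\gamma_t(x+x_0)]\,\gamma^\perp_t\,.
\end{equation}
Here $\gamma_t$ is the one-dimensional Gaussian density of variance $t$. The factor $\gamma^\perp_t$ is the Gaussian density of the other $n-1$ coordinates, and it is the same for both starting points. We set $\rho_t=0$ on $x\le0$.

The joint density of the time and place of killing is
\[
\tfrac12\,\partial_x\rho_t\big|_{x=0}=e^{2x_0-2t}\,\frac{x_0}t\,\gamma_t(x_0)\,\gamma^\perp_t\,.
\]
Its value for $\zeta$ is at most $(1+\ell)e^{2\ell}\le e^{3\ell}$ times its value for $\zeta'$. By the strong Markov property, $H\rho_k=\rho_{k+1}+\pi_k$, where $\pi_k$ is the density at time $k+1$ of the paths killed during $(k,k+1]$ and then continued freely. It follows that
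\begin{equation}\label{flux}
\pi_k(\cdot|\zeta)\le e^{3\ell}\,\pi_k(\cdot|\zeta')\,.
\end{equation}

Now superpose the pairs, each with its own barrier:
\[
\rho_k^+=\frac1\delta\iint w^+(\zeta)w^-(\zeta')\,\rho_k(\cdot|\zeta)\,d\zeta\,d\zeta'\,,\qquad
\rho_k^-=\frac4\delta\iint w^+(\zeta)w^-(\zeta')\,e^{3\ell}\rho_k(\cdot|\zeta')\,d\zeta\,d\zeta'\,.
\]
Then $\rho_0^+=w^+$, and $\rho_0^-\le w^-$ by Eq.~(\ref{small}). Equation (\ref{flux}) implies
\begin{equation}\label{super}
H(\alpha\rho_k^+-\alpha'\rho_k^-)\le\alpha\rho_{k+1}^+-\alpha'\rho_{k+1}^-\qquad\text{whenever }0\le\alpha\le4\alpha'\,.
\end{equation}
Equation (\ref{killed}) gives $\rho_{k+1}(z|z_0)\le e^{2x_0-2k-2}$. With Eq.~(\ref{small}), this yields
\begin{equation}\label{sup}
\rho_{k+1}^+\le e^{-2k}\delta/4\,,\qquad\rho_{k+1}^-\le e^{-2k}\delta\,.
\end{equation}

Put $\mu_k=2\delta\,(4e^{-2})^k$, and define $\alpha_0=\alpha_0'=1$, $\alpha_{k+1}=(1+3\mu_k)\alpha_k$, $\alpha'_{k+1}=(1-3\mu_k)\alpha'_k$. Since $3\sum_k\mu_k\le15\delta\le1/2$, we have $1/2\le\alpha_k'\le1\le\alpha_k\le2$. We claim that
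\begin{equation}\label{claim}
G_k\le1+4^k(\alpha_k\rho_k^+-\alpha_k'\rho_k^-)\,.
\end{equation}
This is true for $k=0$. If it holds for $k$, then Eq.~(\ref{super}) gives $0\le HG_k\le1+h$, where
\[
h=h^+-h^-\,,\qquad h^+=4^k\alpha_k\rho^+_{k+1}\,,\qquad h^-=4^k\alpha_k'\rho^-_{k+1}\,.
\]
By Eq.~(\ref{sup}), $h^++h^-\le\mu_k\le1/15$. Therefore
\[
G_{k+1}\le(1+h)^4\le1+4h+11h^2\le1+4(1+3\mu_k)h^+-4(1-3\mu_k)h^-\,,
\]
which is Eq.~(\ref{claim}) for $k+1$. Moreover $G_{k+1}\le(16/15)^4<2$. \hfill$\square$

\emph{Proof of (c).} Fix a closed ball $B$ inside the open cone over $\Theta$, away from the origin. At high temperature $\sigma B\subset\Gamma$. By Eq.~(\ref{cone}) we may then take
\[
w^-=c\beta\,\mathbf 1_B\,,\qquad w^+(z)=C\beta\,e^{-a\sigma|z|}\,.
\]
As $T\to\infty$, $\delta=c|B|\beta$ tends to zero. The left side of Eq.~(\ref{small}) is $O(\beta\sigma^{-n})=o(\delta)$, uniformly for $\zeta'\in B$. So Lemma 4 applies at all high temperatures. Lemma 3 then gives $F\le4^{-J-1}\ln2$ for every $J$, that is, $F\le0$. The Theorem is proved.

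\section{Location of the transition and range of the criterion}

For the Peyrard--Bishop model and its relatives, the bound and denatured phases meet at a single temperature.

\medskip\noindent\textbf{Proposition 1.} \emph{Consider a homogeneous model with harmonic coupling that satisfies condition (iii) of the Theorem. There is $T_c\in(0,\infty)$ such that the system is bound for $T<T_c$ and denatured for $T\ge T_c$. For $T>T_c$ the potential energy per site is $\partial_\beta(\beta f)=D_*+nT/2$.}\medskip

Let $Z$ and $Z^0$ be the partition functions of Eq.~(\ref{free}) with on-site potentials $u=U-D_*$ and $0$, and put $\Phi=N^{-1}\ln(Z/Z^0)$. The infrared bound of Fr\"ohlich, Simon, and Spencer \cite{FSS} states that, on an even torus and for any single-site measure, each component of a normalized Fourier mode $q\ne0$ has mean square at most $T/(K\lambda_q)$. So the mean coupling energy per site in $Z$ is at most $nT/2$. In $Z^0$ it equals $nT/2-\kappa$, where
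\[
\kappa=\frac{nT}{2N}\sum_q\frac{\varepsilon T}{K\lambda_q+\varepsilon T}\,.
\]
Hence $\partial_\beta\Phi\ge-\langle u\rangle-\kappa$, the average being taken in $Z$. Jensen's inequality gives $\Phi\le-\beta\langle u\rangle$. Together these imply $\partial_\beta(\Phi/\beta)\ge-\kappa/\beta$. Now $\kappa$ vanishes, locally uniformly in $T$, as $N\to\infty$ and then $\varepsilon\to0$. So $TF(T)$ is nonincreasing in $T$. It is continuous because $\beta f$ is finite and concave in $\beta$. This gives $T_c$, and the energy follows from $f=D_*+f_0$. \hfill$\square$

Lemma 1 is insensitive to the lattice dimension and to the tails. The restrictions on both are needed, and they are sharp in the following sense.

\medskip\noindent\textbf{Proposition 2.} \emph{Let $n=1$, assume (H1) with $D_*<\infty$, and take $\theta_*=+1$. Whatever the topology of $\Sigma_v$, the system is bound at every temperature in each of these cases:}
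\begin{enumerate}
\item \emph{harmonic coupling in dimension $d\ge3$;}
\item \emph{the chain, if $y^2|\bar u(y)|\to\infty$ as $y\to+\infty$;}
\item \emph{the square lattice, if $y^{-1}\ln|\bar u(y)|\to0$ as $y\to+\infty$.}
\end{enumerate}

The lower bounds derived above do not use (H2). Recall also that $\bar u$ is negative and increasing on $y>0$.

In case 1, $\sigma_m$ has a finite limit $\sigma_0$ as $m\to0$. So Eq.~(\ref{trial}) gives, for every $Y$,
\[
F\ge-\beta\,e^{-Y^2/2\sigma_0^2}\int\bar u(y)\,e^{Yy/\sigma_0^2}\,\gamma_{\sigma_0^2}(y)\,dy\,.
\]
As $Y\to\infty$, the part of the integral over $y<0$ tends to zero, while the part over $y>0$ stays below a negative constant. Hence $F>0$.

In case 2, take $\varphi(y)=\varphi_0(y/R)$ with $\varphi_0$ a smooth bump supported in $[1,2]$. Then $\cE(\varphi)=O(1/R)$. For $g=e^{-\beta\bar u}$, the right side of Eq.~(\ref{bound}) is at least $cR\min\{1,\beta|\bar u(2R)|\}$, which is larger for large $R$.

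In case 3, take $Y=b\sigma_m^2$ in Eq.~(\ref{trial}) and let $m\to0$. The positive part of $\bar u$ is at most $Ce^{-by}$, so it contributes at most $Ce^{-b^2\sigma_m^2/2}$ to the average. Also $\sqrt m\le e^{-c\sigma_m^2}$. The interval $0<y<2Y$ contributes at most $-|\bar u(2Y)|/2=-e^{-o(\sigma_m^2)}$. This term dominates the other two, so $F>0$. \hfill$\square$

\section{Conclusions}

Reference \cite{GM} exhibited one model in which denaturation coexists with $\chi(\Sigma_v)=1$. We have shown that the two properties are equivalent throughout a class of models, with arbitrary convex coupling on the chain, with random sequences, and in two dimensions. In particular, the Peyrard--Bishop model has a unique denaturation temperature on both lattices, for all values of its parameters. The criterion also detects arbitrarily small asymmetries: two finite plateaus of slightly different heights give a transition, whereas equal plateaus give none.

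The examples of Refs.~\cite{K04,ARZ} agree with the criterion. The symmetrized Morse potential has cylindrical hypersurfaces above threshold, and by the Theorem its chain has an analytic free energy. Kastner's chain with a transition has a hard wall, so it lies outside (H1). However, the sublevel sets that he found for his two chains have boundaries $\R^{N-1}$ and $\Sp^{N-2}\times\R$, and it is the first chain that unbinds. The small difference he observed is thus the decisive one. It is invisible in the homotopy type of the sublevel sets, which are all contractible.

Several thermodynamic ingredients have precedents. The contrast between chains with and without a wall goes back to Burkhardt \cite{Burk}, and the marginal role of inverse-square tails is known from wetting theory \cite{KL}. Caputo, Martinelli, and Toninelli \cite{CMT} proved localization and delocalization criteria for lattice walks above a hard wall. Random plateaus on both sides of the well are akin to a copolymer at a selective interface \cite{BdH}. For a harmonic surface above a hard wall with contact attraction, Caputo and Velenik \cite{CV} proved that a transition exists for $d=2$, and Bolthausen, Deuschel, and Zeitouni \cite{BDZ} proved that there is none for $d\ge3$. The Morse potential on the square lattice is the critical wetting model of Br\'ezin, Halperin, and Leibler \cite{BHL}. Lemmas 3 and 4 establish unbinding for it, and also for arbitrarily low walls, random sequences, and vector fields. To our knowledge, neither these results nor the equivalence with topology has been proved before.

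The criterion decides whether the transition exists, not where it lies. By Proposition 1, the energy on the denatured side exceeds the topological threshold $D_*$ by $nT_c/2$, in agreement with Ref.~\cite{ARZ}. We have not determined the order of the transition, nor excluded further singularities inside the bound phase of random or two-dimensional models. Potentials with several wells, whose hypersurfaces have a much richer topology, remain to be studied.

\end{document}
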